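\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\bb}{\mathfrak b}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Fuk}{\operatorname{D}^{\pi}\operatorname{Fuk}}
\newcommand{\MF}{\operatorname{MF}}
\newcommand{\OSpec}{\operatorname{OSpec}}
\newcommand{\tm}{\operatorname{time}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\labelenumi}{\roman{enumi})}
\numberwithin{equation}{section}

\title[Orlov spectra of Fukaya categories]{Orlov spectra of Fukaya categories: large gaps in dimension six}
\author{Claude}
\date{Autonomous unpublished manuscript}

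\begin{document}

\begin{abstract}
Ballard, Favero, and Katzarkov predicted that Orlov spectra of Fukaya categories can have large gaps in a fixed dimension, and they suggested looking in real dimension four. We construct closed symplectic six-manifolds whose bulk-deformed Fukaya categories have arbitrarily long gaps, and we compute their Orlov spectra. The examples are toric. Among toric manifolds their dimension is optimal: the Fukaya category of a toric four-manifold never has a gap. The examples are special cases of a universality theorem. Every isolated hypersurface singularity in $k$ variables occurs in the quantum cohomology, and in the Fukaya category, of a toric manifold of complex dimension $k+2$ equipped with a $B$-field.
\end{abstract}

\maketitle

\section{Introduction}

The generation time of an object in a triangulated category counts the cones needed to build every other object from it. The notion goes back to A.~Bondal and M.~Van den Bergh \cite{BV}, and its minimum is the dimension studied by R.~Rouquier \cite{Rou}. D.~Orlov \cite{Orl} proposed to consider the set of all finite generation times, now called the Orlov spectrum. He asked whether it is bounded, and whether it is an interval, for derived categories of coherent sheaves. Boundedness is now known to fail for all smooth projective varieties other than points and curves of genus at most one \cite{Unb}.

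A run of integers missing from the spectrum is called a gap. M.~Ballard, D.~Favero, and L.~Katzarkov found long gaps among categories of singularities.

\begin{theorem}[{\cite[Section 4]{BFK}}]\label{thm:BFK}
Over an algebraically closed field of characteristic zero, the Orlov spectrum of the category of matrix factorizations of $y^n$, $n\geq 2$, is
\[
 \mathcal S_n:=\left\{\left\lceil \frac{\lfloor n/2\rfloor}{j}\right\rceil-1\ :\ j\geq 1\right\}.
\]
\end{theorem}

\noindent For $n\geq 8$, the two largest elements of $\mathcal S_n$ enclose a gap of length $\lfloor n/4\rfloor-1$.

The same authors made two geometric predictions. For the derived category of a smooth variety, their conjectures bound the length of a gap by the dimension, and by the dimension minus two if the variety is rational. For Fukaya categories, they expected no gaps in real dimension two, but they suspected that large gaps appear in real dimension four and carry motivic information \cite[Section 1]{BFK}.

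This paper concerns the second prediction. The natural way to approach it is to place Theorem~\ref{thm:BFK} inside a Fukaya category, by finding a very degenerate critical point of a disc potential. Degenerate critical points are known to occur, for instance in the work of Y.~Ostrover and I.~Tyomkin \cite{OT} on toric Fano manifolds. The difficulty is to make them arbitrarily degenerate while the dimension stays fixed. There are only finitely many toric Fano manifolds in each dimension, and outside the Fano case the potential is in general an infinite series which is not known explicitly. Our results are as follows.

1) Arbitrarily long gaps occur in real dimension six. We write $\Fuk(M,\bb)$ for the split-closed derived Fukaya category of $M$ with bulk deformation $\bb$, over the Novikov field $\Lambda$.

\begin{theorem}\label{thm:six}
For every $N\geq 2$ there is a closed toric symplectic six-manifold, $M_N$, with the following property. For each $n$ with $2\leq n\leq N$, there is a bulk deformation, $\bb_n$, such that
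\[
 \OSpec\Fuk(M_N,\bb_n)=\mathcal S_n .
\]
\end{theorem}

\noindent Each $M_N$ is a smooth projective rational threefold. So neither of the two bounds conjectured for coherent sheaves holds for bulk-deformed Fukaya categories. Since $\mathcal S_2=\{0\}$, the gaps are not determined by the underlying variety, or even by the symplectic manifold.

2) There is nothing special about $y^n$. The dimension needed to realize a singularity is bounded in terms of its number of variables, whatever its multiplicity or Milnor number.

\begin{theorem}\label{thm:universal}
For all $k\geq1$ and $N\geq2$ there is a closed toric symplectic manifold, $M$, of real dimension $2k+4$ with the following property. Let $F\in\Lambda[[y_1,\ldots,y_k]]$ be any isolated hypersurface singularity of Milnor number less than $N$.
\begin{enumerate}
\item There is a $B$-field, $\bb_0$, such that the Milnor algebra of $F$ is a direct factor of the quantum cohomology of $(M,\bb_0)$, and $\MF(F)$ is a direct summand of $\Fuk(M,\bb_0)$.
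\item There are bulk deformations, $\bb$, arbitrarily close to $\bb_0$, for which $\Fuk(M,\bb)$ is the direct sum of $\MF(F)$ and a semisimple category. For these,
\[
 \OSpec\Fuk(M,\bb)=\OSpec\MF(F).
\]
\end{enumerate}
\end{theorem}

\noindent The manifold $M$ is a conic bundle. It degenerates over many disjoint toric divisors of the base, and the two components of each singular fibre have equal area. Each such divisor then contributes two discs of the same area, and a $B$-field can make their contributions cancel to any prescribed order. In this way, arbitrarily many monomials of the potential can be brought to the same order of magnitude, although convexity of the moment polytope keeps the areas of their discs apart. K.~Fukaya, Y.-G.~Oh, H.~Ohta, and K.~Ono used a cancellation of this kind, for one pair of discs, to find a continuum of non-displaceable tori \cite[Section 5]{FOOO2}. Here many such cancellations are used at once to produce a versal family.

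3) For toric manifolds, six cannot be replaced by four.

\begin{theorem}\label{thm:four}
Let $M$ be a closed toric symplectic four-manifold and $\bb$ any bulk deformation. Every critical point of the potential has type $A_\mu$ with $\mu\leq 6$, or type $D_4$. The Orlov spectrum of $\Fuk(M,\bb)$ is $\{0\}$, $\{0,1\}$, or $\{0,1,2\}$.
\end{theorem}

\noindent Critical points of potentials of surfaces with generic symplectic forms were studied by H.~Hong and H.~Kim \cite{HK}. Theorem~\ref{thm:four} makes no genericity assumption.

These results fall short of the prediction in \cite{BFK} in two respects. We do not decide whether a non-toric four-manifold can have large gaps. Also, our examples use a bulk deformation, and we do not know whether it can be removed.

In Section 2 we recall the Floer theory of toric manifolds and reduce the calculation of Orlov spectra to a question about critical points. In Section 3 we construct the conic bundles and prove Theorems~\ref{thm:universal} and~\ref{thm:six}. In Section 4, which is independent of Section 3, we prove Theorem~\ref{thm:four}.

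\section{Preliminaries}

We work over the Novikov field
\[
 \Lambda=\Big\{\sum a_iT^{\lambda_i}\ :\ a_i\in\C,\ \lambda_i\in\R,\ \lambda_i\to\infty\Big\}.
\]
It is complete and algebraically closed. We denote its valuation by $\op{val}$, its valuation ring by $\Lambda_0$, and the maximal ideal of $\Lambda_0$ by $\Lambda_+$. An \textbf{integral analytic function} is a power series, or Laurent series, whose coefficients lie in $\Lambda_0$ and tend to zero. Its reduction modulo $\Lambda_+$ is a polynomial, or Laurent polynomial, over $\C$.

\subsection{Orlov spectra and matrix factorizations}

Let $G$ be an object of a triangulated category, $\mathcal T$. Let $\langle G\rangle_0$ consist of the summands of finite sums of shifts of $G$. Let $\langle G\rangle_{j}$ consist of the summands of extensions of an object of $\langle G\rangle_0$ by an object of $\langle G\rangle_{j-1}$.

\begin{definition}
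The \textbf{generation time}, $\tm(G)$, is the least $j$ with $\langle G\rangle_j=\mathcal T$. The \textbf{Orlov spectrum}, $\OSpec\mathcal T$, is the set of finite generation times. It has a \textbf{gap} of length $l\geq 1$ if, for some $a$, it contains $a$ and $a+l+1$ but nothing in between.
\end{definition}

We use two immediate consequences of the definition. In a finite direct sum of categories, the generation time of an object is the maximum of the generation times of its components. If an exact functor, $\Phi$, is dense, meaning that every object of the target is a summand of an object in the image, then $\tm(\Phi G)\leq\tm(G)$.

For a power series, $F$, with an isolated critical point at the origin and $F(0)=0$, let $\MF(F)$ be the homotopy category of matrix factorizations of $F$. By Kn\"orrer periodicity \cite{Kn}, it is unchanged when two squares of new variables are added to $F$. For Orlov spectra the parity does not matter.

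\begin{lemma}\label{lem:square}
One has $\OSpec\MF(F+z^2)=\OSpec\MF(F)$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the tensor product with the factorization $(z,z)$, and let $\Psi$ be restriction to $z=0$. Both $\Psi\Phi$ and $\Phi\Psi$ send any object, $E$, to $E\oplus E[1]$; see \cite{Kn} or \cite[Chapter 12]{Yos}. Hence both functors are dense, and
\[
 \tm(G)=\tm(\Psi\Phi G)\leq\tm(\Phi G)\leq\tm(G).
\]
So $\Phi$ preserves generation times. By the same argument, so does $\Psi$.
\end{proof}

We will also use finite determinacy: a function with Milnor number $\mu$ is determined, up to a formal change of coordinates, by its $(\mu+1)$-jet \cite[Section I.2]{GLS}. We say that a critical point, $p$, of a function, $W$, has \textbf{type} $F$ if, in some formal coordinates at $p$, the series $W-W(p)$ is $F$ plus the squares of the remaining variables.

\subsection{Toric manifolds and their potentials}

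Let $M$ be a closed toric symplectic manifold of real dimension $2n$. Write its moment polytope as
\[
 P=\{u\in\R^n:\ell_i(u)\geq0,\ 1\leq i\leq m\},\qquad \ell_i(u)=\langle v_i,u\rangle+\lambda_i,
\]
where the $v_i$ are the primitive inward normals of the facets. Let $\mathcal Y$ be the set of points of $(\Lambda^*)^n$ whose valuation lies in the interior of $P$. For $Y\in\mathcal Y$ put $z_i=T^{\lambda_i}Y^{v_i}$. A point lying over $u$ has the form $Y_j=T^{u_j}y_j$ with $\op{val}y_j=0$, and then
\[
 z_i=T^{\ell_i(u)}y^{v_i}.
\]

A \textbf{bulk deformation} is a sum, $\bb=\sum w_aD_a$, over the torus-invariant subvarieties of $M$. We take $w_a\in\Lambda_0$ for $D_0=M$ and for the divisors $D_1,\ldots,D_m$, and $w_a\in\Lambda_+$ otherwise. We call $\bb$ a \textbf{$B$-field} if only divisors occur. Put $c_i=\exp(w_i)$ for $1\leq i\leq m$. These are arbitrary units of $\Lambda_0$.

Fukaya, Oh, Ohta, and Ono attach to these data a potential function, $W_\bb$, on $\mathcal Y$. We need the following properties, which are proved in \cite[Sections 3, 7, 9, and 11]{FOOO2} and \cite[Chapters 1 and 2]{FOOO3}; see also the survey \cite{FOOOs}.

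\begin{theorem}\label{thm:FOOO}
\leavevmode
\begin{enumerate}
\item The potential is analytic in $\bb$ and $Y$. It has the form
\[
 W_\bb=w_0+\sum_{i=1}^m c_iz_i+\sum_j a_jT^{\rho_j}z^{e_j},
\]
with $a_j\in\Lambda_0$, $\rho_j>0$, and $e_j\in\Z_{\geq0}^m\setminus\{0\}$. The sum converges over each interior point of $P$. For $B$-fields, the $\rho_j$ and $e_j$ do not depend on $\bb$, one has $\inf\rho_j>0$, and each $a_j$ is a fixed rational multiple of a Laurent monomial in the $c_i$.
\item The potential has finitely many critical points on $\mathcal Y$. The assignment $D_a\mapsto\partial W_\bb/\partial w_a$ induces an isomorphism from the quantum cohomology of $(M,\bb)$ over $\Lambda$ to the product of their Milnor algebras. In particular, the sum of the Milnor numbers is $\dim H^*(M)$.
\item A critical point, $p$, over $u$ determines a weak bounding cochain on the torus fibre, $L$, over $u$. Its Floer algebra, $A_p$, is a minimal, strictly unital, $\Z/2$-graded $A_\infty$-structure on $H^*(L;\Lambda_0)\otimes\Lambda$. Up to sign, $m_2$ is the cup product modulo $\Lambda_+$. For $x\in H^1(L;\Lambda_+)$,
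\[
 \sum_{j\geq2}m_j(x,\ldots,x)=\big(W_\bb(p\cdot e^x)-W_\bb(p)\big)\cdot 1.
\]
\end{enumerate}
\end{theorem}

The objects attached to distinct critical points are orthogonal, since they belong to different idempotents of quantum cohomology. Taking all values of the potential together, we set
\[
 \Fuk(M,\bb)=\bigoplus_{p}\op{Perf}A_p .
\]
The name is justified by the generation theorem of Abouzaid, Fukaya, Oh, Ohta, and Ono \cite{AFOOO}, according to which these torus fibres split-generate the Fukaya category of $(M,\bb)$. We make no other use of that theorem.

The next statement is local mirror symmetry for tori. For monotone tori it is due to C.-H.~Cho, H.~Hong, and S.-C.~Lau \cite{CHL} and to J.~Smith \cite{Smi}. We include a proof, based on the functor of \cite{CHL}, because we need it in the presence of bulk deformations.

\begin{proposition}\label{prop:local}
One has $\op{Perf}A_p\cong\MF(w)$, where $w(x)=W_\bb(p\cdot e^x)-W_\bb(p)$.
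\end{proposition}

\begin{proof}
Write $A=A_p$, and let $R=\Lambda[[x_1,\ldots,x_n]]$ with maximal ideal $\mm$. Put $x=\sum x_ie_i$ for a basis, $e_i$, of $H^1(L)$. Since $m_2$ reduces to the cup product, the $e_i$ generate $A$ as an algebra.

The $A_\infty$-relations show that $E=A\otimes R$, with differential
\[
 D(a)=\sum_{j\geq1}m_{j+1}(x,\ldots,x,a),
\]
is a matrix factorization of $\pm w$. They also give an $A_\infty$-action of $A$ on $E$ from the right, which reduces modulo $\mm$ to right multiplication. Signs and opposite algebras play no role here, as $\MF(w)\cong\MF(-w)\cong\MF(w)^{\op{op}}$. Since $D\equiv0$ modulo $\mm$, coboundaries in $\op{End}(E)$ vanish modulo $\mm$. Therefore $A\to H^*\op{End}(E)$ is injective.

Let $K$ be the Koszul factorization of the residue field. It has total rank $2^n$, and its differential vanishes modulo $\mm$. For any factorization, $E'$, evaluation on the top exterior power gives a quasi-isomorphism, up to shift,
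\begin{equation}\label{eq:koszul}
 \op{Hom}(K,E')\to E'/\mm E' .
\end{equation}
Indeed, the left side is the Koszul resolution of the right side, perturbed by terms that do not lower the Koszul degree.

Hence there is a closed homogeneous map, $\varphi:K\to E$, whose image modulo $\mm$ contains $1\in A$. Comparing the linear terms of $\varphi D_K=\pm D\varphi$, we see that this image is stable under left multiplication by every $e_i$. So it is all of $A$. The ranks of $K$ and $E$ agree, and thus $\varphi$ is an isomorphism.

By \eqref{eq:koszul}, $H^*\op{End}(K)$ has dimension $2^n$. It follows that $A\to\op{End}(E)$ is a quasi-isomorphism. Finally, $K$ split-generates $\MF(w)$, and $\MF(w)$ is idempotent complete \cite{Dyc}.
\end{proof}

Thus a critical point of type $F$ contributes a summand whose Orlov spectrum is that of $\MF(F)$. A nondegenerate critical point contributes a semisimple summand, with spectrum $\{0\}$.

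\section{Isolated singularities in conic bundles}

Fix $k\geq1$ and $N\geq2$. Let $\mathcal A$ be the set of $\alpha\in\Z_{\geq0}^k$ with $\alpha_1+\cdots+\alpha_k\leq N$. In $\Z^k\times\Z$, put
\[
 v_\alpha=(\alpha,1)\quad(\alpha\in\mathcal A),\qquad v_*=(1,0,\ldots,0,2).
\]
We call the last coordinate the height.

\subsection{The polytope}

We begin with the base of the conic bundle.

\begin{lemma}\label{lem:base}
There are a Delzant polytope, $Q\subset\R^{k+1}$, an interior point, $u$, and a number, $r>0$, such that:
\begin{enumerate}
\item each $v_\alpha$ is the normal of a facet, these facets are pairwise disjoint, and $r<\ell_\alpha(u)<2r$;
\item $v_*$ is the normal of a facet, and $\ell_*(u)=2r$;
\item $\ell(u)>2r$ for every other facet.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be the cone spanned by the $v_\alpha$. It contains $v_*$, and its lattice points of height one are exactly the $v_\alpha$. Choose a rational polytope, $Q_0$, having the origin as a vertex with normal cone $\sigma$.

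Star-subdivide the normal fan of $Q_0$ at $v_*$ and at all the $v_\alpha$, and resolve its singularities by further star subdivisions. Then blow up, one at a time, the two-dimensional cones spanned by two of the $v_\alpha$. This creates no new cones of that kind. We obtain a smooth projective fan, $\Sigma$, in which no cone contains two of the $v_\alpha$.

Let $Q_1$ be a polytope with normal fan $\Sigma$, and let $Q=Q_1+LQ_0$ with $L>0$. Its normal fan is again $\Sigma$, so the facets with normals $v_\alpha$ are disjoint. The affine function of the facet with normal $v$ is
\[
 \ell_v=\ell_v^{Q_1}-L\min_{Q_0}\langle v,\cdot\rangle .
\]
The minimum is zero if $v\in\sigma$, and negative otherwise.

Pick $q$ in the relative interior of the facet of $Q_1$ with normal $v_*$. Then $a_v:=\ell_v^{Q_1}(q)$ is zero for $v=v_*$ and positive for all other normals. Choose $r>\max_\alpha a_{v_\alpha}$, and put $u=q+(0,r)$. For a normal $v\in\sigma$ of height $j$ we have
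\[
 \ell_v(u)=a_v+jr .
\]
This proves all the assertions about normals in $\sigma$. For the remaining normals, $\ell_v(u)>2r$ once $L$ is large. In particular, $u$ is an interior point.
\end{proof}

Choose $d>0$ so small that:
\begin{itemize}
\item $\ell_\alpha(u)>r+d$ for all $\alpha$, which implies $d<r$;
\item the sets $\{\ell_\alpha\leq d\}\subset Q$ are pairwise disjoint;
\item the only vertices of $Q$ in $\{\ell_\alpha\leq d\}$ are those with $\ell_\alpha=0$.
\end{itemize}
Define
\begin{equation}\label{eq:P}
 P=\big\{(u',u'')\in Q\times[-d,d]\ :\ \ell_\alpha(u')+u''\geq0\ \text{ for all }\alpha\in\mathcal A\big\}.
\end{equation}
This is $Q\times[-d,d]$ with the codimension two faces $\{\ell_\alpha=0,\ u''=-d\}$ cut off. The cuts are disjoint and reach no other vertices, so $P$ is Delzant. Let $M$ be the corresponding toric manifold.

If $S$ is the toric manifold of $Q$, then $M$ is the blow-up of $S\times\mathbb P^1$ along the disjoint submanifolds $D_\alpha\times\{0\}$. The size of each blow-up is half the area of $\mathbb P^1$. The real dimension of $M$ is $2k+4$.

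\begin{example}
For $k=1$ we may take $\Sigma$ to have the rays
\[
 (i,1)\ \ (0\leq i\leq N),\qquad(2i+1,2)\ \ (0\leq i<N),\qquad(\pm1,0),\qquad(0,-1).
\]
Then $M$ is a threefold with $b_2(M)=3N+4$.
\end{example}

\subsection{Cancelling discs}

We study the potential over the point $(u,0)\in P$. We use coordinates $y=(y_1,\ldots,y_k)$, $s$, and $x$, all of valuation zero, and we abbreviate $\ell_\alpha(u)$ to $\ell_\alpha$. The monomials, $z_i$, of valuation at most $2r$ are
\[
 T^dx^{\pm1},\qquad T^{\ell_\alpha}y^\alpha s,\qquad T^{\ell_\alpha}y^\alpha sx,\qquad T^{2r}y_1s^2 .
\]
For $\tau=(\tau_\alpha)\in\Lambda_+^{\mathcal A}$, let $\bb(\tau)$ be a $B$-field with $c_i=-1+\tau_\alpha$ on the facet whose monomial is $T^{\ell_\alpha}y^\alpha s$, and with $c_i=1$ on all other facets.

\begin{proposition}\label{prop:family}
There are integral analytic functions, $\tau(t)$, $x_0(t)$, and $\kappa(t)$, of $t\in\Lambda_0^{\mathcal A}$, with $\tau\equiv0$ and $x_0\equiv1$ modulo $\Lambda_+$, such that
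\[
 V(t;y,s,\xi):=T^{-2r}\Big(W_{\bb(\tau(t))}\big(y,\,s,\,x_0(t)+T^{r-d/2}\xi\big)-\kappa(t)\Big)
\]
is an integral analytic function of $t$, $y^{\pm1}$, $s^{\pm1}$, and $\xi$. Its reduction is
\begin{equation}\label{eq:Vbar}
 \overline V=\xi^2+y_1s^2+s\sum_{\alpha\in\mathcal A}t_\alpha y^\alpha .
\end{equation}
\end{proposition}

\begin{proof}
Choose $\eta>0$ with $2\eta\leq\inf\rho_j$ and with $\eta<2r-\ell_\alpha$ for all $\alpha$. We restrict to $\op{val}\tau_\alpha\geq\eta$. The coefficients, $a_j$, in Theorem~\ref{thm:FOOO} are then integral analytic functions of $\tau'=T^{-\eta}\tau$.

Call $T^dx^{\pm1}$ the fibre monomials, and call $T^{\ell_\alpha}y^\alpha s$ and $T^{\ell_\alpha}y^\alpha sx$ the height one monomials. Each correction term, $a_jT^{\rho_j}z^{e_j}$, is of one of three kinds:
\begin{itemize}
\item $z^{e_j}$ is a nonempty product of fibre monomials;
\item $z^{e_j}$ is a single height one monomial times a product of fibre monomials;
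\item $z^{e_j}$ has two height one factors, or a factor of valuation at least $2r$.
\end{itemize}
Terms of the third kind have valuation greater than $2r$. Collecting terms, we get
\begin{equation}\label{eq:grouped}
 W_{\bb(\tau)}=T^dh+\sum_\alpha T^{\ell_\alpha}y^\alpha s\,g_\alpha+T^{2r}\big(y_1s^2+R\big).
\end{equation}
Here $h$, $g_\alpha$, and $R$ are integral analytic, and $R\equiv0$ modulo $\Lambda_+$. The functions $h$ and $g_\alpha$ depend only on $x$ and $\tau'$, and
\[
 h\equiv x+x^{-1},\qquad g_\alpha\equiv x-1+\tau_\alpha\pmod{T^{2\eta}} .
\]

The function $x+x^{-1}$ has a nondegenerate critical point at $x=1$. By Hensel's lemma, there is an integral analytic function, $x_0$, of $\tau'$ with $\partial_xh(x_0)=0$ and $x_0\equiv1$ modulo $T^{2\eta}$. It follows that
\[
 T^{-\eta}g_\alpha(x_0)\equiv\tau_\alpha'\pmod{T^\eta}.
\]
So $\tau'\mapsto(T^{-\eta}g_\alpha(x_0))_\alpha$ is an automorphism of the closed unit polydisc, with integral analytic inverse. Since $2r-\ell_\alpha>\eta$, we may define $\tau(t)$ by the equations
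\begin{equation}\label{eq:cancel}
 g_\alpha(x_0)=T^{2r-\ell_\alpha}\,t_\alpha\qquad(\alpha\in\mathcal A).
\end{equation}

Put $\kappa=T^dh(x_0)$, and substitute $x=x_0+T^{r-d/2}\xi$ in \eqref{eq:grouped}. We have $\partial_xh(x_0)=0$ and $\frac12\partial_x^2h(x_0)\equiv1$. Therefore
\[
 T^{-2r}\big(T^dh-\kappa\big)\equiv\xi^2\pmod{\Lambda_+}.
\]
Next, $g_\alpha-g_\alpha(x_0)$ is divisible by $T^{r-d/2}$, and $\ell_\alpha+r-d/2>2r$. So \eqref{eq:cancel} gives
\[
 T^{\ell_\alpha-2r}g_\alpha\equiv t_\alpha\pmod{\Lambda_+}.
\]
Together these prove \eqref{eq:Vbar}.
\end{proof}

The higher order terms of $V$ depend on disc counts that we have not computed. However, the family \eqref{eq:Vbar} is large enough to absorb them.

\begin{proposition}\label{prop:realize}
Let $F\in\Lambda[[\zeta_1,\ldots,\zeta_k]]$ be an isolated singularity of Milnor number less than $N$. For some $B$-field, the potential of $M$ has a critical point of type $F$ over $(u,0)$.
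\end{proposition}

\begin{proof}
It suffices to find $t$ such that $V(t;\cdot)$ has a critical point of type $F_1=T^{-2r}F$. By finite determinacy, we may take $F_1$ to be a polynomial of degree at most $N$. After rescaling its variables, we may assume that its coefficients lie in $\Lambda_+$.

Let $f=\sum t_\alpha^0y^\alpha\in\C[y]$ be the Taylor polynomial of degree $N$ of $2\sqrt{y_1}$ at $y=(1,\ldots,1)$. Completing the square gives
\[
 \overline V(t^0;y,s,\xi)=\xi^2+y_1\Big(s+\frac{f}{2y_1}\Big)^2-\frac{f^2}{4y_1}.
\]
At the point $y=(1,\ldots,1)$, $s=-1$, $\xi=0$, we use the local coordinates
\[
 \zeta_j=y_j-1\ \ (j\leq k),\qquad\zeta_{k+1}=\sqrt{y_1}\Big(s+\frac f{2y_1}\Big),\qquad\zeta_{k+2}=\xi .
\]
In these coordinates, the $N$-jet of $\overline V(t^0;\cdot)$ is $-1+\zeta_{k+1}^2+\zeta_{k+2}^2$. Let $\phi^0$ be the $N$-jet of the inverse coordinate change, $\zeta\mapsto(y,s,\xi)$.

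Consider $t\equiv t^0$ and polynomial maps $\phi\equiv\phi^0$ of degree at most $N$, where both congruences are modulo $\Lambda_+$. The constant term of $\phi$ is allowed to vary. Define
\[
 J(t,\phi)=V(t;\phi(\zeta))\in\Lambda_0[\zeta]/(\zeta)^{N+1}.
\]
This map is given by power series over $\Lambda_0$ in $t-t^0$ and in the coefficients of $\phi-\phi^0$.

We claim that its derivative at $(t^0,\phi^0)$ is surjective modulo $\Lambda_+$. Varying $\phi$ gives the Jacobian ideal of $\overline V(t^0;\cdot)$. This ideal contains
\[
 \partial_s\overline V=2\sqrt{y_1}\,\zeta_{k+1}\qquad\text{and}\qquad\partial_\xi\overline V=2\zeta_{k+2}.
\]
Varying $t$ gives the functions $sy^\alpha$. The $y^\alpha$ span $\C[\zeta_1,\ldots,\zeta_k]/(\zeta)^{N+1}$, and $s$ is a unit. So the $sy^\alpha$ span the quotient by $(\zeta_{k+1},\zeta_{k+2})$, which proves the claim.

By Hensel's lemma, $J$ takes every value congruent to $J(t^0,\phi^0)$ modulo $\Lambda_+$. In particular, for some $(t,\phi)$,
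\[
 J(t,\phi)=-1+F_1(\zeta_1,\ldots,\zeta_k)+\zeta_{k+1}^2+\zeta_{k+2}^2 .
\]
The linear part of $\phi$ is invertible, since that of $\phi^0$ is. By finite determinacy, $\phi(0)$ is a critical point of $V(t;\cdot)$ of type $F_1$.
\end{proof}

\subsection{The remaining critical points}

Other summands of the Fukaya category could fill in the gaps of $\MF(F)$. We now make all of them semisimple. The argument applies to any closed toric manifold.

\begin{proposition}\label{prop:morse}
Suppose that $W_{\bb_0}$ has a critical point of type $F$. Every neighbourhood of $\bb_0$ contains a bulk deformation, $\bb$, such that $W_\bb$ has a critical point of type $F$ and all of its other critical points are nondegenerate.
\end{proposition}

\begin{proof}
Fix an open neighbourhood of $\bb_0$. Among its elements whose potential has a critical point of type $F$, choose $\bb$ with as many distinct critical points as possible. This number is at most $\dim H^*(M)$. Call the critical points $p_0,\ldots,p_l$, with $p_0$ of type $F$, and suppose that $p_1$ is degenerate.

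Let $N'$ exceed all the Milnor numbers. Let $\phi_i$ range over polynomial maps of degree at most $N'$ close to $\zeta\mapsto p_i+\zeta$. Consider the analytic map
\[
 (\bb',\phi_0,\ldots,\phi_l)\longmapsto\big(W_{\bb'}\circ\phi_i\big)_i\in\prod_{i=0}^l\Lambda[\zeta]/(\zeta)^{N'+1}.
\]
Varying the $\phi_i$ gives the product of the Jacobian ideals. By Theorem~\ref{thm:FOOO}\,ii), varying $\bb'$ gives a space that surjects onto the product of the Milnor algebras. So the derivative is surjective. By the implicit function theorem over $\Lambda$, the map is open at the given point.

We can therefore move $\bb$ and the $\phi_i$ slightly so as to add $\epsilon\sum\zeta_j^2$ to the jet at $p_1$, leaving all the other jets unchanged. Choose a small $\epsilon$ for which the new Hessian at $p_1$ is nondegenerate. The new potential has $l+1$ distinct critical points, $\phi_i(0)$. By finite determinacy, those with $i\neq1$ have the same types as before, while the Milnor number for $i=1$ has dropped to one. The sum of all Milnor numbers is still $\dim H^*(M)$, so there is at least one more critical point. This contradicts the choice of $\bb$.
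\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $M$ be given by \eqref{eq:P}, and let $\bb_0$ be the $B$-field of Proposition~\ref{prop:realize}. At the critical point of type $F$, the potential is a constant plus $F$ plus two squares. Part i) follows from Theorem~\ref{thm:FOOO}\,ii), Proposition~\ref{prop:local}, and Kn\"orrer periodicity.

For part ii), apply Proposition~\ref{prop:morse}. Every summand other than $\MF(F)$ is then semisimple, with spectrum $\{0\}$. So the Orlov spectrum of the direct sum is that of $\MF(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Take $k=1$ and $F=y^n$ in Theorem~\ref{thm:universal}. The Milnor number is $n-1<N$. Now apply Theorem~\ref{thm:BFK} over $\Lambda$.
\end{proof}

\section{The four-dimensional case}

Let $P$ be a Delzant polygon with $m$ edges, so that $\dim H^*(M)=m$. Let $\bb$ be any bulk deformation. Since $w_0$ only adds a constant to the potential, we assume that $w_0=0$. For an interior point, $u$, put
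\[
 \delta(u)=\min_i\ell_i(u),\qquad I(u)=\{i:\ell_i(u)=\delta(u)\}.
\]
Let $\Pi(u)$ be the convex hull of $0$ and the $v_i$ with $i\in I(u)$. By Theorem~\ref{thm:FOOO}\,i), the function $T^{-\delta(u)}W_\bb$ is integral analytic over $u$. Its reduction is
\[
 \overline W_u=\sum_{i\in I(u)}\bar c_i\,y^{v_i},\qquad\bar c_i\in\C^* .
\]

\begin{lemma}\label{lem:polygon}
The only lattice points of $\Pi(u)$ are $0$ and the $v_i$ with $i\in I(u)$, and each of these $v_i$ is a vertex. In a suitable lattice basis, $a,b$, one of the following holds:
\begin{enumerate}
\item $\{v_i\}_{i\in I(u)}$ is $\{a\}$, $\{a,b\}$, or $\{a,b,a+b\}$;
\item $\{v_i\}_{i\in I(u)}$ is $\{\pm a\}$, $\{\pm a,b\}$, or $\{\pm a,b,a+b\}$;
\item $0$ is an interior point of $\Pi(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\nu(v)=\langle v,u\rangle-\min_P\langle v,\cdot\rangle$ is convex. Its domains of linearity are the cones of the fan, and $\nu(v_i)=\ell_i(u)$. As the fan is smooth, a nonzero lattice point, $v$, is a nonnegative integer combination of two adjacent normals. Hence $\nu(v)\geq\delta(u)$, with equality only if $v=v_i$ for some $i\in I(u)$. These $v_i$ are vertices of the polygon $\{\nu\leq\delta(u)\}$, which contains $\Pi(u)$. This proves the first assertion.

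Suppose that $0$ is a vertex of $\Pi(u)$. Then every lattice point of $\Pi(u)$ is a vertex. No two are congruent modulo $2$, so there are at most four. By Pick's formula, any three span a unimodular triangle. This gives case i).

Suppose that $0$ is neither a vertex nor an interior point. Then it is the midpoint of an edge, $[-a,a]$, which may be all of $\Pi(u)$. By Pick's formula, any further vertex is at lattice distance one from this edge. So there are at most two further vertices, and they differ by $a$. This gives case ii).
\end{proof}

A critical point, $p$, over $u$ reduces to a critical point, $\bar p$, of $\overline W_u$. By semicontinuity, neither the Milnor number of $p$ nor the corank of its Hessian exceeds that of $\bar p$. Conversely, a nondegenerate critical point of $\overline W_u$ lifts, by Hensel's lemma.

\begin{lemma}\label{lem:interior}
In case \emph{iii)}, every critical point of $\overline W_u$ has Milnor number at most four.
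\end{lemma}

\begin{proof}
Let $C$ be the closure of the level curve through $\bar p$ in the toric surface with polygon $\Pi(u)$. This polygon has one interior lattice point, so $h^1(\mathcal O_C)=1$. Its edges have lattice length one, so $C$ meets the toric boundary transversally, at smooth points of $C$. Every component of $C$ meets the boundary, and hence $C$ is reduced.

Let $\beta$ be the number of branches of $C$ at $\bar p$, and let $\delta_{\bar p}$ be the delta invariant. The union, $C'$, of the components through $\bar p$ is connected and has at most $\beta$ components. Also, $h^1(\mathcal O_{C'})\leq h^1(\mathcal O_C)=1$. The normalization sequence of $C'$ gives $\delta_{\bar p}\leq\beta$. Since $\delta_{\bar p}\geq\binom\beta2$, we find that $\beta\leq3$. By Milnor's formula,
\[
 \mu=2\delta_{\bar p}-\beta+1\leq\beta+1\leq4. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:strip}
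If $\{v_i\}_{i\in I(u)}=\{\pm a\}$, then every critical point of $W_\bb$ over $u$ has type $A_\mu$ with $\mu\leq6$.
\end{lemma}

\begin{proof}
The Hessian of $\overline W_u$ has rank one at each critical point. So the type is $A_\mu$ for some $\mu$. To bound $\mu$, we exhibit $m-6$ critical points elsewhere.

The sum of the affine functions with normals $a$ and $-a$ is constant. Hence $u$ maximizes $\delta$, and the set, $Z$, where $\delta$ is maximal is a segment of positive length. At interior points of $Z$, the set $I$ consists of these two edges only. At the endpoints, case ii) of Lemma~\ref{lem:polygon} holds, since in case iii) the maximum of $\delta$ would be attained at a single point. Therefore at most six indices belong to $I(u')$ for some $u'\in Z$.

Let $i$ be any other index, and let $u_i$ maximize $\delta$ on the compact set $\{\ell_i=\delta\}\subset P$. Then $u_i$ is an interior point of $P$, and it does not lie in $Z$. In cases ii) and iii), the point in question maximizes the concave function $\delta$. So case i) holds at $u_i$, for some basis $a',b'$.

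If $v_i$ were $a'$ or $b'$, we could move $u_i$ in the direction, $e$, with $\langle a',e\rangle=\langle b',e\rangle=1$. This would increase $\delta$ while preserving $\ell_i=\delta$. Hence the normals at $u_i$ are $a'$, $b'$, and $v_i=a'+b'$. In particular, $u_i$ determines $i$.

In suitable coordinates, $\overline W_{u_i}=c\,y_1+c'y_2+c''y_1y_2$. This function has a nondegenerate critical point in $(\C^*)^2$. We have found at least $m-6$ critical points of $W_\bb$ that do not lie over $Z$. Since the Milnor numbers sum to $m$, we conclude that $\mu\leq6$.
\end{proof}

\begin{lemma}\label{lem:D4}
The Orlov spectrum of a $D_4$ singularity is an interval contained in $\{0,1,2\}$ and containing $0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:square}, we may work with the surface singularity. There are four indecomposable objects, $L_1,L_2,L_3$, and $C$. The Auslander--Reiten triangles are
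\[
 L_i\to C\to L_i\to L_i[1],\qquad C\to L_1\oplus L_2\oplus L_3\to C\to C[1];
\]
see \cite[Chapter 10]{Yos}. The sum of all four objects has generation time zero. By the second triangle, $\tm(C)\leq1$.

By the first triangle, $C\in\langle L_1\rangle_1$. Applying the octahedral axiom to the second triangle, we see that the cone of $C\to L_2\oplus L_3$ is isomorphic to the cone of the irreducible map $L_1\to C$. This cone is $L_1$. Hence $\tm(L_1)\leq2$, and likewise for $L_2$ and $L_3$. So every nonzero object has generation time at most two.

Finally, either $\tm(C)=1$, or every indecomposable object is a shift of $C$ and the spectrum is $\{0\}$. In both cases there is no gap.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $p$ be a critical point over $u$. We go through the list in Lemma~\ref{lem:polygon}. For $\{a\}$, $\{a,b\}$, and $\{\pm a,b\}$, the function $\overline W_u$ has no critical points in the torus. For $\{a,b,a+b\}$ and $\{\pm a,b,a+b\}$, it has the form $g(y_1)+y_2(c+c'y_1)$. Its Hessian determinant is $-c'^2\neq0$, so $p$ is nondegenerate.

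The case $\{\pm a\}$ is Lemma~\ref{lem:strip}. In case iii), Lemma~\ref{lem:interior} shows that $p$ has Milnor number at most four. So its type is $A_\mu$ with $\mu\leq4$, or $D_4$. This proves the first assertion.

For $2\leq n\leq7$, the set $\mathcal S_n$ is $\{0\}$, $\{0,1\}$, or $\{0,1,2\}$. By Proposition~\ref{prop:local}, Lemma~\ref{lem:square}, Theorem~\ref{thm:BFK}, and Lemma~\ref{lem:D4}, each summand of $\Fuk(M,\bb)$ has one of these three spectra. The spectrum of the direct sum is the largest of those that occur.
\end{proof}

\end{document}
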